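\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\alt}[1]{\mathrm{Alt}(#1)}
\newcommand{\sym}[1]{\mathrm{Sym}(#1)}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}
\newcommand{\case}[1]{\smallskip\noindent\textsc{#1.}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\bz}{bz}
\DeclareMathOperator{\wre}{wr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Base size on arbitrary cosets]{On the base size of the symmetric and the alternating group acting on the cosets of an arbitrary subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a subgroup of the symmetric or alternating group of degree $n$ that contains no natural alternating group on more than $a\le n/2$ points. We prove that, apart from one explicit family, the action on the cosets of $H$ has base size at most $\lceil(\log n+o(1))/\log(n/a)\rceil$. The actions on uniform partitions show that this is sharp. In particular, outside that family, $H$ meets one of its conjugates trivially whenever $a\le(1-o(1))\sqrt n$.
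\end{abstract}

\maketitle

\section{Introduction}
Let $H$ be a core-free subgroup of a finite group $G$. The \dfn{base size} $\bb(G,H)$ of the action of $G$ on the cosets of $H$ is the least number of conjugates of $H$ with trivial intersection. Much of the work on this invariant goes back to the conjecture of Cameron and Kantor~\cite{CK}, proved by Liebeck and Shalev~\cite{LSh}, that it is bounded for almost simple primitive groups outside the standard actions.

When $G$ is $\sym n$ or $\alt n$ and $H$ is maximal, $\bb(G,H)$ is now known. Primitive subgroups $H$ were dealt with by Burness, Guralnick and Saxl~\cite{BGS}. The stabilizers of uniform partitions were settled by Morris and Spiga~\cite{MS}, following James~\cite{James} and Burness, Garonzi and Lucchini~\cite{BGL}. The stabilizers of subsets were settled by del Valle and Roney-Dougal~\cite{dVRD} and by Mecenero and Spiga~\cite{MecS}.

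These results say little about the other transitive actions, because a small subgroup may lie only in very large maximal subgroups. The bound $\bb(G,H)\le n-1$ always holds~\cite{AMB}, and better bounds have been found for special classes of subgroups. A nilpotent subgroup meets some conjugate trivially, with finitely many exceptions~\cite{Kur}; random conjugates of Sylow subgroups are studied in~\cite{DGG,Eb}. For soluble subgroups five conjugates suffice~\cite{Bai}, and Anagnostopoulou-Merkouri and Burness~\cite[Conjecture~2]{AMB} conjectured that, for $n$ large, any two soluble subgroups have conjugates meeting trivially.

Here we consider all subgroups at once. The \dfn{alternating degree} $\ad(H)$ of $H\le\sym\Omega$ is the largest cardinality of a subset $\Delta\subseteq\Omega$ with $\alt\Delta\le H$, where $\alt\Delta$ fixes the points outside $\Delta$. Thus $\ad(H)=2$ exactly when $H$ contains no $3$-cycle. If $\ad(H)=a>n/2$, then $H$ stabilizes an $a$-subset, so the action on subsets has the largest base size for that alternating degree. We show that, when $a\le n/2$, the base size is essentially never larger than for an action on partitions.

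\begin{thm}\label{thm:main}
For every $\eps>0$ there exists $n_0$ with the following property. Let $n\ge n_0$, let $G$ be $\sym n$ or $\alt n$, and let $H\le G$ with $\ad(H)\le a\le n/2$. Then one of the following holds:
\begin{enumerate}
\item\label{main1} $\displaystyle \bb(G,H)\le\left\lceil\frac{\log((1+\eps)n)}{\log(n/a)}\right\rceil$;
\item\label{main2} $n$ is even, $H$ has index at most $4$ in the stabilizer $\sym2\wre\sym{n/2}$ of a partition into pairs, and $\bb(G,H)=3$.
\end{enumerate}
\end{thm}

For an integer $a$, a Young subgroup with $b=\lceil n/a\rceil$ orbits of size at most $a$ has base size at least $\lceil\log_bn\rceil$ in $\sym n$. Hence, when $a$ divides $n$, the bound in~\eqref{main1} is attained unless a power of $b$ lies in the interval $[n,(1+\eps)n)$. The same example shows that $\sqrt n$ is the correct threshold in the next result.

\begin{cor}\label{cor:two}
Let $\eps>0$, let $n$ be sufficiently large, let $G$ be $\sym n$ or $\alt n$, and let $H\le G$ with $\ad(H)\le(1-\eps)\sqrt n$. Then $H\cap H^g=1$ for some $g\in G$, unless $H$ is as in Theorem~$\ref{thm:main}\,\eqref{main2}$. In particular, such an element $g$ exists whenever $H$ has no alternating composition factor of degree greater than $(1-\eps)\sqrt n$.
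\end{cor}

So, in large degree, the base-two property of primitive subgroups and of nilpotent subgroups are instances of a single theorem. For transitive subgroups we obtain the base size itself, exactly outside some short intervals and to within one inside them.

\begin{thm}\label{thm:trans}
Let $n$ be sufficiently large, let $G$ be $\sym n$ or $\alt n$, and let $H$ be a transitive subgroup of $G$ not containing $\alt n$. Put $a=\ad(H)$ and $b=n/a$. Then
\begin{enumerate}
\item\label{trans1} when $a=2$, $\bb(G,H)=2$, unless $H$ has index at most $4$ in $\sym2\wre\sym{n/2}$, in which case $\bb(G,H)=3$;
\item\label{trans2} when $a\ge3$, $\bb(G,H)=\lceil\log_bn\rceil$, unless $b^k-2\le a\le b^k+k+1$ for some $k\ge1$, in which case $\bb(G,H)\in\{k+1,k+2\}$.
\end{enumerate}
\end{thm}

Part~\eqref{trans2} needs only~\cite{MS} and a short count. For an individual intransitive subgroup, Theorem~\ref{thm:main} gives only an upper bound. We have not computed $n_0$. The proofs use the classification of finite simple groups through Theorem~\ref{thm:groups}.

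\subsection{Notation}
Throughout, $\Omega$ is a set of cardinality $n$, the number $0<\eps\le1/5$ is fixed, and $n$ is sufficiently large in terms of $\eps$. The symbols $o$ and $O$ refer to $n\to\infty$ with $\eps$ fixed. The bound $a$ need not be an integer. As in~\cite{MS}, $\bz(a,b)$ is the base size of $\sym{ab}$ on the partitions into $b$ parts of size $a$.

All graphs are bipartite, with a left and a right side, and they may have multiple edges. Automorphisms act on vertices and edges and preserve each side. A graph is \dfn{rigid} if its only automorphism is the identity. For example, a path whose ends lie on different sides is rigid.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the results that we quote and some lemmas on placing partitions. In Section~\ref{sec:reduction} we show that an arbitrary subgroup preserves a partition into parts of size at most $a$, outside a set on which it acts in a very restricted way. Section~\ref{sec:constr} constructs rigid graphs from two copies of such a partition. Writing $\ell$ for the bound in Theorem~\ref{thm:main}\,\eqref{main1}, we treat $\ell=2$ in Section~\ref{sec:two}, where Corollary~\ref{cor:two} and Theorem~\ref{thm:trans} are also proved, and $\ell\ge3$ in Section~\ref{sec:three}.

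\section{Preliminaries}\label{sec:prelim}

\begin{thm}[\cite{James,BGL,MS}]\label{thm:known}\leavevmode
\begin{enumerate}
\item\label{known1} If $e\ge3$ and $m\ge\max\{8,e+3\}$, then $\bz(e,m)=2$. Equivalently, there is a rigid $e$-regular graph with $m$ vertices on each side.
\item\label{known2} We have $\bz(2,b)=3$ for $b\ge4$, and $\bz(a,b)\le\lceil\log_b(a+3)\rceil+1$ for $a\ge3$, $b\ge2$ and $ab>28$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:groups}
Let $m$ be sufficiently large.
\begin{enumerate}
\item\label{groups1} {\rm(\cite[Theorem~1.1]{Mar}, \cite{LS})} Let $L$ be a primitive group of degree $m$ not containing $\alt m$. Every non-identity element of $L$ moves at least $2(\sqrt m-1)$ points. Moreover, either $|L|<m^{1+\log_2m}$, or $L\le\sym j\wre\sym r$ acts on the $r$-tuples of $t$-subsets of a $j$-set, with $t\le j/2$ and $(r,t)\ne(1,1)$.
\item\label{groups2} {\rm(\cite[Theorem~5.2A]{DM})} A subgroup of $\alt m$ of index less than $\binom m3$ contains the alternating group on some $m-2$ points.
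\item\label{groups3} {\rm(Babai's Unaffected Stabilizers Theorem~\cite{Babai})} Let $K\le\sym\Omega$ and let $\varphi:K\to\sym m$ be a homomorphism whose image contains $\alt m$, where $m>2+\log_2n$. Then the pointwise stabilizer in $K$ of $\{\omega\in\Omega\mid\varphi(K_\omega)\ge\alt m\}$ also has image containing $\alt m$.
\end{enumerate}
\end{thm}

A family of sets is \dfn{laminar} if any two members are disjoint or nested. The following rounding principle, familiar from Baranyai's theorem, holds because the incidence matrix of the union of two laminar families is totally unimodular~\cite[Chapter~41]{Sch}.

\begin{lem}\label{lem:round}
Given a real matrix and two laminar families of sets of positions, one can round each entry up or down so that the sum over each set in either family is also rounded up or down.
\end{lem}

We always include the rows in one family and the columns in the other. In particular, two partitions of an $N$-set with prescribed part sizes can be placed so that any two parts $C,C'$ meet in $|C||C'|/N$ points, rounded up or down. We call this placing them \dfn{proportionally}.

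\begin{lem}\label{lem:chain}
Let $2\le j\le2\log_2n$ and $0<p\le2/3$. Take $j$ lists of non-negative integers, each with sum $N$ and with all entries at most $\lceil pN\rceil$. For partitions $\Sigma_1,\ldots,\Sigma_j$ of an $N$-set with these part sizes, let $s$ be the size of the largest part of their common refinement.
\begin{enumerate}
\item\label{chain1} The partitions can be chosen so that $s\le\lceil Np^j+11p\rceil$.
\item\label{chain2} Suppose that the lists have a common length $m\ge3$ and that all entries are at least $n^{1/200}$. Then the partitions can be chosen so that a permutation stabilizing all of them fixes each of their parts, $s\le(1+o(1))Np^j+64$ and, when $j\ge3$,
$$s\le\lceil(1+o(1))Np^j+80p+o(1)\rceil.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_i$ be the size of the largest part of the common refinement of $\Sigma_1,\ldots,\Sigma_i$.

For~\eqref{chain1} we may assume $pN>1$, so that $s_i\le pN+1\le2pN$. Place each $\Sigma_i$ proportionally to the refinement of its predecessors. Then $s_i\le\lceil s_{i-1}(p+1/N)\rceil\le\lceil ps_{i-1}+2p\rceil$. By induction $s_i\le Np^i+9$, and one further use of the recursion gives~\eqref{chain1}.

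For~\eqref{chain2}, let $P=2I+4A+8B$, where $A$ and $B$ are the permutation matrices of $(1\,2\cdots m)$ and $(1\,2)$. Given consecutive lists $(c_u)$ and $(c'_v)$, put $x_{uv}=(c_u-14)(c'_v-14)/(N-14m)$. Round this matrix by Lemma~\ref{lem:round} and add $P$. The resulting matrix $M$ has row sums $c_u$ and column sums $c'_v$. Its entries will be the sizes of the intersections of the parts of $\Sigma_{i-1}$ with the parts of $\Sigma_i$.

A permutation stabilizing both partitions preserves $M$ and the sizes of the parts. It therefore preserves the numbers $M_{uv}-\lfloor x_{uv}\rfloor\in\{P_{uv},P_{uv}+1\}$, and hence each of $I$, $A$ and $B$. So it induces the same permutation on the two index sets, and this permutation is central in $\sym m$. Thus all parts are fixed.

Put $q=p/(1-14n^{-1/200})\le3/4$. Then $q^j=(1+o(1))p^j$ and $M_{uv}\le q\min\{c_u,c'_v\}+15$. Construct $\Sigma_i$ separately inside each part $C$ of $\Sigma_{i-1}$, with sizes given by the row of $M$, proportionally to the refinement obtained so far. A part of that refinement of size $z$ inside $C$ is cut into pieces of size at most $\lceil qz+15z/|C|\rceil$. As $z\le|C|$, we get $s_i\le Nq^i+64$ by induction. When $i\ge3$ we also have $z\le q|C|+15$, so that $s_j\le\lceil Nq^j+79q+o(1)\rceil$ for $j\ge3$.
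\end{proof}

The next lemma uses the switching argument of Erd\H{o}s and Sachs~\cite{ES}.

\begin{lem}\label{lem:girth}
Let an $N$-set be coloured so that each colour is used at most $s$ times, and prescribe part sizes that are at most $D$ and have sum $N$. If $s=1$ or $N>2D^2s^2$, then there is a partition with these part sizes in which no part repeats a colour and no two parts share two colours.
\end{lem}

\begin{proof}
The case $s=1$ is clear. Otherwise, consider the graph whose vertices are the parts and the colours and whose edges are the points. Choose the partition to minimize the number of $2$-cycles and, subject to this, the number of $4$-cycles. Suppose that an edge $Cc$ lies on a shortest cycle, of length $2$ or $4$. At most $2D^2s^2$ edges $C'c'$ have $c'$ within distance $3$ of $C$ or $C'$ within distance $3$ of $c$. Take any other edge $C'c'$, and replace $Cc,C'c'$ by $Cc',C'c$. This creates no $2$-cycle, and it creates no $4$-cycle if there was no $2$-cycle. This contradicts minimality.
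\end{proof}

\section{Reduction to partitions}\label{sec:reduction}

Call a permutation group $T$ on a set $\Theta$ \dfn{thin} if every non-identity element moves at least $n^{1/5}$ points and, for every $s$, at most $\exp(sn^{-1/6})$ elements move exactly $s$ points. The trivial group is thin. A \dfn{configuration} on a set consists of a subset $\Theta$, a thin group $T$ on $\Theta$, and a partition of the remaining points into \dfn{cells} of size at least $2$. Its \dfn{group} is the direct product of $T$ and the full stabilizer of the partition. Cells of size $2$ are called \dfn{pairs}.

\begin{lem}\label{lem:thin}
Let $T$ be thin on $\Theta$ and let $\beta=n^{-1/15}$.
\begin{enumerate}
\item\label{thin1} A colouring of $\Theta$ that uses no colour more than $(1-\beta)|\Theta|$ times has a rearrangement preserved by no non-identity element of $T$.
\item\label{thin2} If $\beta|\Theta|\le k\le|\Theta|$, then with probability $1-o(1)$ a uniformly random matching of size $k$ between two copies of $\Theta$ is preserved by no non-identity element of $T\times T$.
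\end{enumerate}
\end{lem}

\begin{proof}
Let $c$ be a random rearrangement of a colouring as in~\eqref{thin1}. Let $1\ne x\in T$ move $s$ points, and let $y$ be any permutation of the colours. Choose $\lfloor\beta s/4\rfloor$ disjoint sets $\{u,u^x\}$ with $u\ne u^x$, and reveal their colours one at a time. At most $\beta|\Theta|/2$ points are revealed, so each equality $c(u^x)=c(u)^y$ has conditional probability at most $1-\beta/2$. They all hold with probability at most $\exp(-\beta^2s/10)$. Taking $y=1$ and summing over $x$ gives~\eqref{thin1}.

For~\eqref{thin2}, consider $1\ne(x,y)\in T\times T$, where by symmetry $x$ moves $s$ points and $y$ moves at most $s$. Colour each point of the first copy by its partner, with one extra colour for the unmatched points. By the estimate above, the probability of failure is at most $\sum_{s\ge n^{1/5}}2(s+1)\exp(2sn^{-1/6}-\beta^2s/10)=o(1)$.
\end{proof}

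\begin{lem}\label{lem:prim}
Let $L$ be a primitive group of degree $m$ not containing $\alt m$, where $0.9\sqrt n\le m\le n$. Then every non-identity element of $L$ moves at least $n^{1/5}$ points, and at most $\exp(sn^{-1/5})$ elements move at most $s$ points.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:groups}\,\eqref{groups1}, only the second assertion for $L\le\sym j\wre\sym r$ needs proof. Here $j\le2\sqrt m$ and $r\le\log_2m$, so $\log|L|=O(\sqrt m\log^2m)$. This suffices when $s\ge m/2$. An element moving fewer than $m/2$ points lies in $\sym j^r$.

A permutation $g\in\sym j$ moving $u$ points moves a proportion at least $u/(2j)$ of the $t$-sets. For $u\le3$, count the $t$-sets containing exactly one of $z,z^g$, where $z$ is a moved point. For $u\ge4$, choose a random $t$-set one point at a time. Given the first $t-1$ points, at most one moved point completes an invariant set, so the proportion is at least $u/j-2/j$.

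Hence, if an element of $\sym j^r$ moves at most $s$ tuples, each of its components moves at most $4s/\sqrt m$ points. There are at most $j^{8rs/\sqrt m}\le\exp(sn^{-1/5})$ such elements.
\end{proof}

The analysis of linked alternating blocks in the next proof is in the spirit of~\cite{BLS,Babai}.

\begin{prop}\label{prop:structure}
Let $H\le\sym\Omega$ with $\ad(H)\le a$, where $a\ge0.9\sqrt n$. There is an $H$-invariant set $Z$ with $|Z|\le18\sqrt n$ such that $H$ acts faithfully on $\Omega\setminus Z$, as a subgroup of the group of a configuration whose cells have size at most $a$.
\end{prop}

\begin{proof}
In each orbit of size greater than $1$, choose a system of blocks that are minimal subject to having size greater than $1$. The stabilizer of such a block $B$ induces a primitive group $L_B$ on it. Let $\mathcal B$ be the set of chosen blocks of size greater than $a$, and let $K$ be the kernel of the action of $H$ on $\mathcal B$. Note that $|\mathcal B|<1.12\sqrt n$. Call $B\in\mathcal B$ \emph{full} if $K$ induces at least $\alt B$ on it, \emph{ordinary} if $L_B\not\ge\alt B$, and \emph{degenerate} otherwise. As $K$ is normal in $H$, it acts trivially on every degenerate block.

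\case{Step 1: full blocks} Two full blocks are \emph{linked} if there is a $K$-equivariant bijection between them. Such a bijection is unique, and linkage is an equivalence relation. A subdirect product of non-abelian simple groups is a product of diagonal subgroups, and all automorphisms of $\alt B$ come from $\sym B$. So, on pairwise unlinked blocks, $K$ induces at least the direct product of their alternating groups.

Say that $\omega\in\Omega$ is \emph{attached} to a full block $B$ if the group induced by $K_\omega$ on $B$ does not contain $\alt B$. By Theorem~\ref{thm:groups}\,\eqref{groups2}, this group then has a unique largest natural alternating subgroup $\alt{B\setminus f_B(\omega)}$, where $|f_B(\omega)|\in\{1,2\}$. The assignment $(B,\omega)\mapsto f_B(\omega)$ is $H$-equivariant. The points of another full block are attached to $B$ exactly when the two blocks are linked. Since $\alt B\not\le H$, Theorem~\ref{thm:groups}\,\eqref{groups3} shows that
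\begin{equation}\label{eq:attached}
\text{some point outside $B$ is attached to $B$.}
\end{equation}

If $\omega$ is attached to pairwise unlinked blocks $B_1,\ldots,B_r$, then
$$|\omega^K|\ge\prod_{i=1}^r\binom{|B_i|}{|f_{B_i}(\omega)|}.$$
Hence $r\le2$. Moreover, if $r=2$ or $|f_{B_1}(\omega)|=2$, then $|\omega^K|\ge n/3$ and $|B_i|\le3\sqrt n$ for each $i$.

For a linkage class $\mathcal C$, let $U_{\mathcal C}$ be the set of points attached to its blocks. Call $\mathcal C$ \emph{exceptional} if $|U_{\mathcal C}|\ge n/3$ and its blocks have size at most $3\sqrt n$. There are at most six exceptional classes. If $\mathcal C$ is not exceptional and $B\in\mathcal C$, then $U_{\mathcal C}$ is disjoint from every other $U_{\mathcal C'}$, and $f_B$ is a $K$-equivariant map $U_{\mathcal C}\to B$. Its fibres do not depend on $B$. Their common size $|U_{\mathcal C}|/|B|$ is at least $2$ by~\eqref{eq:attached}, and it is at most $\max\{\sqrt n/3,n/(3a)\}\le a$.

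\case{Step 2: the cells and the set $Z$} We take the following sets as cells:
\begin{itemize}
\item the fibres just described, for all non-exceptional classes;
\item the chosen blocks of size at most $a$ that lie outside these fibres;
\item for an exceptional class of $t$ blocks with $2\le t\le a$, the sets of $t$ points that correspond under the linking bijections.
\end{itemize}
These sets are disjoint and are permuted by $H$. Let $Z$ be the union of the exceptional classes consisting of a single block, so that $|Z|\le18\sqrt n$. The set $\Theta$ of the remaining points consists of fixed points, ordinary blocks, degenerate blocks, and at most one class of more than $a$ linked blocks, whose union we call the \emph{grid}.

For $\omega\notin Z$, let $F(\omega)$ be the union of the sets $f_B(\omega)$ over the blocks $B\subseteq Z$ to which $\omega$ is attached. Thus $|F(\omega)|\le4$. Every $z\in Z$ lies in some $F(\omega)$, by~\eqref{eq:attached} and the transitivity of $K$ on each full block. The intersection of the sets $F(\omega)$ containing $z$ is $K_z$-invariant, and all orbits of $K_z$ on $Z\setminus\{z\}$ have size greater than $4$. So this intersection is $\{z\}$. It follows that $H$ is faithful on $\Omega\setminus Z$.

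\case{Step 3: degenerate blocks} We claim that an element of $H$ that fixes every block of $\mathcal B$ inside $\Theta$ acts trivially on each degenerate block $B\subseteq\Theta$.

As $\alt B$ is a section of $H/K$, it is a section of the group induced by $H$ on some orbit $\mathcal O\subseteq\mathcal B$. Then $|\mathcal O|\ge|B|>|\mathcal O|/2$, so $H$ is primitive on $\mathcal O$. The blocks of $\mathcal O$ cover more than $0.81n$ points and have size less than $2a$, and $|\mathcal B\setminus\mathcal O|<|B|$.

We check that the blocks of $\mathcal O$ lie in $\Theta$. Suppose first that they are not full. The group $K$ is trivial or transitive on $B'\in\mathcal O$. If a point of $B'$ were attached to a full block $B''$, then $f_{B''}$ would be a bijection $B'\to B''$, because $|B'|<2|B''|$, and $B'$ would be full. So $B'\subseteq\Theta$. Suppose next that they are full. If they are pairwise unlinked, then by~\eqref{eq:attached} each has more than $a$ attached points outside $\bigcup\mathcal O$. This gives more than $a^2/2>0.19n$ points outside $\bigcup\mathcal O$, which is impossible. By primitivity they are all linked, and so they lie in the grid.

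Let $K_1$ be the subgroup of $H$ fixing $B$ and every block of $\mathcal O$. It induces a normal subgroup of $L_B$ on $B$. This is a quotient of $K_1/K\le\sym{\mathcal B\setminus\mathcal O}$, so it does not contain $\alt B$ and is therefore trivial. The claim follows.

\case{Step 4: the group $T$ induced on $\Theta$ is thin} Call the grid and the ordinary blocks in $\Theta$ \emph{units}. The group induced on a unit by its stabilizer satisfies the conclusion of Lemma~\ref{lem:prim}. For the grid this holds because an element moving at most $s$ points moves at most $s/a$ rows and at most $s/a$ columns. By Step~3, a non-identity element of $T$ moves a block or acts non-trivially on a unit, so it moves at least $n^{1/5}$ points.

Again by Step~3, an element of $T$ moving $s$ points is determined by its action on the blocks and its restrictions to the units. There are at most $n^{2s/a}$ choices for the action on the blocks. At most $sn^{-1/5}$ units are not fixed pointwise, and there are $\exp(O(sn^{-1/5}\log n))$ ways to choose them together with the numbers $s_i$ of points moved in them. There are then at most $\exp(s_in^{-1/5})$ choices for each restriction, whether or not the unit is stabilized. The total is at most $\exp(sn^{-1/6})$.
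\end{proof}

\section{Base constructions when $\ell=2$}\label{sec:constr}

We first extend Theorem~\ref{thm:known}\,\eqref{known1} to graphs that are not regular.

\begin{lem}\label{lem:near}
Let $4\le e\le m-9$ and $0\le k<m$. There is a rigid graph having, on each side, $k$ vertices of degree $e+1$ and $m-k$ vertices of degree $e$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:known} we may assume $k\ge1$. Let both sides be $\mathbb Z/m\mathbb Z$, let $I=\{1,\ldots,k\}$, and choose $s\in\{e+3,e+4\}$ with $2s\not\equiv e-1\pmod m$. The neighbourhood $R_i$ of the left vertex $i$ is $\{i,\ldots,i+e-1\}$, together with $i+s$ when $i\in I$.

For $i,i'$ at cyclic distance $d$, the number $|R_i\triangle R_{i'}|-(|R_i|-e)-(|R_{i'}|-e)$ equals $2d$ when $1\le d\le3$ and is at least $4$ when $d\ge4$. So every automorphism acts on the left side as a rotation or a reflection. The neighbourhood of a right vertex $u$ is the arc $\{u-e+1,\ldots,u\}$, together with the isolated point $u-s$ when $u-s\in I$. A reflection would therefore force $2s\equiv e-1$, and a rotation preserving $I$ is trivial. As the right vertices have distinct neighbourhoods, the graph is rigid.
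\end{proof}

\begin{lem}\label{lem:core}
For every $\delta>0$ there is $D_0$ with the following property. If $d_1,\ldots,d_m\ge2$ are integers with sum $S\ge D_0m$ and $\max_ud_u^2\le(1-\delta)S$, then there is a rigid graph with degrees $d_1,\ldots,d_m$ on each side.
\end{lem}

\begin{proof}
Let $\gamma$ be small in terms of $\delta$, and let $D_0$ be large in terms of $\gamma$. Divide the indices into classes according to their degree. Call a class \emph{major} if its degrees have sum at least $\gamma S$, and \emph{minor} otherwise. For each minor class, draw a path through all its left and right vertices, whose ends are the two vertices having some common index. Let $\nu_u$ be the degree still required at $u$. Let $R_j$ be the sum of the $\nu_u$ over class $j$, and put $R=\sum_jR_j\ge(1-2/D_0)S$.

For $U\ge\sqrt R$, put $z_j=R_j/U$ if class $j$ is major, and let $z_j$ be the smaller root of $z(U-z)=R_j$ if it is minor. In both cases $R_j/U\le z_j\le R_j/((1-3\gamma)U)$. By continuity we can choose $U$ with $\sum_jz_j=U$, and then $U^2\le2S$. For $u$ in class $j$ and $v$ in class $k$, put
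$$x_{uv}=\frac{z_j\nu_u}{R_j}\cdot\frac{z_k\nu_v}{R_k},$$
except that $x_{uv}=0$ when $j=k$ is minor. This matrix has row and column sums $\nu_u$, and its entries are at most $1-\delta/2$. Round it by Lemma~\ref{lem:round}, including in the two families the rows and the columns of each major diagonal block. Together with the paths, this gives a simple graph with the required degrees.

Consider a major class of $m_j$ indices of degree $d$. Then $d\ge\gamma D_0$. Before rounding, all row and column sums of its diagonal block equal $f=dR_j/U^2$, and $\gamma^2D_0/2\le f\le(1-\delta/2)m_j$. So the subgraph induced on this class has all degrees in $\{\lfloor f\rfloor,\lceil f\rceil\}$, and by Lemma~\ref{lem:near} we may replace it by a rigid graph with the same degrees. Now every automorphism preserves the classes, and every class induces a rigid graph.
\end{proof}

Let $W$ be the group of a configuration and let $g$ be a permutation of its points. Following James~\cite{James}, we describe $W\cap W^g$ by a graph. The left vertices are the cells and the points of $\Theta$, the latter being called \dfn{leaves}. The right vertices are their images under $g$, and each point is an edge joining the two vertices that contain it. Every graph with the correct degrees arises in this way. The group $W\cap W^g$ consists of those automorphisms that act on the leaves of each side as an element of $T$. We call the graph \dfn{good} if this group is trivial.

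\begin{prop}\label{prop:two}
Fix $0<\delta<1$. Let $W$ be the group of a configuration on $N$ points, where $n^{1/10}\le N\le n$ and $n$ is sufficiently large. Suppose that all cells have size at most $\sqrt{(1-\delta)N}$ and that not every point lies in a pair. Then $W\cap W^g=1$ for some permutation $g$.
\end{prop}

\begin{proof}
It suffices to construct a non-empty good graph that uses all the vertices except for some of the pairs, equally many on each side. Indeed, no component of a good graph is a cycle of pairs, so its edges split into maximal paths whose internal vertices are pairs. Insert the unused pairs in a longest such path. It becomes the unique longest one, so the new graph has no more automorphisms than the old.

Put $a=\sqrt{(1-\delta)N}$, $\theta=|\Theta|$ and $\gamma=\delta/10$. Let $D_0$ be given by Lemma~\ref{lem:core} for $\delta/4$. Choose integers $r\ge2D_0+3$ and $D\ge r/\gamma$, and then choose $\eta>0$ small in terms of $\delta$ and $D$. A cell is \emph{large} if it has size at least $D$. A size $j$ with $3\le j<D$ is \emph{rich} if at least $D+8$ cells have that size. The $O(1)$ cells of the other sizes in this range are \emph{stray}. Let $h_0$ be the number of points in large or stray cells.

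In Cases~2 and~3, at least $D+8$ cells of each rich size will be left unused. We make these into a separate rigid regular graph by Theorem~\ref{thm:known}\,\eqref{known1}. In all cases, at least $\gamma\theta$ leaves on each side will be left unused. We match these with each other, and we label the leaves by $\Theta$ according to Lemma~\ref{lem:thin}\,\eqref{thin2}. Then $W\cap W^g$ fixes every leaf.

\case{Case 1: at most $\delta N/3$ points lie outside pairs} If no cell has size at least $3$, the matching of the leaves is the required graph. Otherwise, draw a path through all the left and right cells of size at least $3$. Let $R\le\delta N/3$ be the total degree still required at these cells on each side. Proportional placing gives a matrix $(\mu_{CC'})$ with the required margins and with entries at most $a^2/R+1$. Join $C$ to $C'$ by $\mu_{CC'}$ paths, the $k$th of which passes through $k$ left pairs and $k$ right pairs. On each side, the number of points in the pairs used is
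$$\sum_{C,C'}\mu_{CC'}(\mu_{CC'}+1)\le a^2+2R\le(1-\delta/3)N,$$
so there are enough pairs. The cells of size at least $3$ induce a rigid path, and parallel paths have different lengths. Hence the graph is good.

\case{Case 2: Case 1 does not hold and $h_0\le\eta N$} If $\theta\ge\delta N/6$, let every edge at a large or stray cell go to a leaf. This gives a good graph.

Otherwise, at least $\delta N/(12D^2)$ cells have some rich size $j$. On $h_0+O(1)$ of these on each side, we construct a rigid graph in which $h_0$ vertices on each side have degree $j-1$, the others have degree $j$, and every component contains a vertex of degree $j-1$.
\begin{itemize}
\item If $h_0\ge D+8$ and $j\ge4$, take a rigid $(j-1)$-regular graph.
\item If $h_0\ge D+8$ and $j=3$, join two vertices by paths of lengths $1$, $3$ and $2h_0-1$.
\item If $h_0<D+8$, take $h_0$ pairwise non-isomorphic connected rigid $j$-regular graphs and delete one edge from each. There are infinitely many such graphs by Theorem~\ref{thm:known}, because the components of a rigid graph are non-isomorphic. They have no bridges, so the deleted edges can be recovered.
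\end{itemize}
Join each vertex of degree $j-1$ to one large or stray cell, so as to supply all the edges at these cells. The cells of size $j$ induce a rigid graph, so the whole graph is good.

\case{Case 3: $h_0>\eta N$} Give each large cell $C$ the weight $w_C=|C|-r$, and put $h=\sum_Cw_C\ge\eta N/2$. Let $q$ be the number of points in pairs. Put $\theta'=(1-\gamma)\theta$ and, for a rich size $j$ with $m_j$ cells, put $l_j=j(m_j-D-8)$. Set
$$N'=h+q+\theta'+\sum_jl_j,\qquad\kappa=h/N'.$$
Then $(1-2\gamma)N\le N'\le N$, so $\kappa\ge\eta/2$ and
\begin{equation}\label{eq:kappa}
\kappa a^2\le(1-\delta/2)h.
\end{equation}
Write $q/N'=\phi_0+\phi_1+\cdots$, taking each term in turn as large as possible subject to $\phi_0\le\kappa/2$ and $\phi_k\le\kappa$ for $k\ge1$. Only $O(1)$ terms are non-zero. We attach gadgets of the following kinds to the large cells. Each kind has a \emph{share} $\phi$, and it will occupy about $\phi w_C$ edges at each large cell $C$.
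\begin{enumerate}
\item[(a)] A leaf joined to a large cell. The share is $\theta'/N'$.
\item[(b)] For each rich $j$, a cell of size $j$ joined to $j$ large cells. The share is $l_j/N'$.
\item[(c)] A pair joined to two large cells. The share is $\phi_0$.
\item[(d)] For each $k\ge1$, a path from a left large cell to a right large cell through $k$ left pairs and $k$ right pairs. The share is $\phi_k$.
\end{enumerate}
The shares add up to $1-\kappa$. Put $j=1$ for~(a) and~(d), and $j=2$ for~(c). We use $t=\lfloor\phi h/j\rfloor$ gadgets of each kind; for (a)--(c) this means $t$ gadgets on each side.

As $\kappa\le1$, kinds~(a) and~(b) leave unused the leaves and cells promised above. To count the pairs, put $y=q/h$. The pairs used on each side contain at most $h(\phi_0+\sum_k2k\phi_k)=h\kappa c$ points. Here $c=y$ if $y\le1/2$, while
$$c=\tfrac12+i(i+1)+2(i+1)z\quad\text{if }y=\tfrac12+i+z,\ i\in\mathbb Z_{\ge0},\ 0\le z<1.$$
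In both cases $c\le y(1+y)$. Hence $h\kappa c\le q(h+q)/N'\le q$, and there are enough pairs.

For each kind, divide the large cells into $j$ groups, each of weight $(1+o(1))h/j$. Each gadget will send one edge to each group. Share the $t$ edges entering a group among its cells in proportion to their weights. Round these numbers by Lemma~\ref{lem:round}, with one row for each large cell and one column for each group of each kind, and use the same numbers on both sides.

We use Lemma~\ref{lem:chain}\,\eqref{chain1} to assign the edges to the gadgets. For~(b) and~(c) there are $j$ lists with sum $t$, and we may take $p=(1+o(1))ja/h=O(N^{-1/2})$. In~(b) we have $tp^j=o(1)$. In~(c) we have $tp^2\le(2+o(1))\phi_0a^2/h\le1-\delta/3$ by~\eqref{eq:kappa}. For~(d) there is one list for each side, $p=a/h$ and $tp^2\le\phi_ka^2/h\le1-\delta/2$. So, for each of these kinds, we can arrange that no two gadgets are attached to the same set of large cells.

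The degree $d_C$ still required at a large cell $C$ is within $1$ of $r+(\kappa+o(1))w_C$. For a stray cell put $d_C=|C|$. The number of large cells tends to infinity, so the average of the $d_C$ is at least $D_0$. Their sum $S$ is at least $(\kappa-o(1))h$, and $\max d_C^2\le(\kappa^2+o(1))a^2\le(1-\delta/4)S$ by~\eqref{eq:kappa}. We complete the construction with the rigid graph given by Lemma~\ref{lem:core}. This is the subgraph induced on the large and stray cells. So every element of $W\cap W^g$ fixes these cells, and then it fixes every gadget.
\end{proof}

\section{Base sizes when $\ell=2$}\label{sec:two}

The configurations excluded from Proposition~\ref{prop:two} give rise to the exceptions in Theorem~\ref{thm:main}. We treat them by the fixed point ratio method of~\cite{LSh}.

\begin{lem}\label{lem:pairs}
Let $n=2k$, let $W=\sym2\wre\sym k$, let $G$ be $\sym n$ or $\alt n$, and let $H\le W\cap G$. Then $\bb(G,H)=3$ if $|W:H|\le4$, and $\bb(G,H)\le2$ otherwise.
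\end{lem}

\begin{proof}
The graph describing $W\cap W^g$ is a union of cycles, and a cycle with $c$ edges has $c$ automorphisms. So $|W\cap W^g|\ge n$. If $|W:H|\le4$, it follows that $|H\cap H^g|\ge n/16>1$ for every $g$. Since $W$ contains a transposition, all its conjugates are $\alt n$-conjugates, and Theorem~\ref{thm:known}\,\eqref{known2} gives $\bb(G,H)=3$.

Suppose that $|W:H|>4$, and choose $g$ so that the graph is a single cycle. Then $E=W\cap W^g$ is dihedral of order $n$, and an element $x\in E$ of prime order fixes at most two pairs on each side. We claim that $x\in H^w$ with probability at most $8/k$, for $w\in W$ uniformly random. Let $P$ and $\bar x$ be the images of $H$ and $x$ in $\sym k$.

Suppose that $P$ is intransitive, with an invariant set of size $c\le k/2$. Given $c-1$ points of a random $c$-set, at most two choices of the last point make it $\bar x$-invariant. So the probability is at most $4/k$.

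Suppose that $P$ is imprimitive, with blocks of size $c$. Let $B$ be the block containing a given point in a random partition of this shape. As before, $B^{\bar x}=B$ with probability at most $4/k$. When $c=k/2$, the same argument bounds by $4/k$ the probability that $B^{\bar x}$ is the other block. When $c<k/2$, the probability that $B^{\bar x}$ is another block is at most $\binom{k-c-1}{c-1}^{-1}\le4/k$.

If $P$ is primitive and does not contain $\alt k$, then $|P|\le e^{k}$ by Theorem~\ref{thm:groups}\,\eqref{groups1}, whereas $\bar x$ has at least $k^{k/3}$ conjugates.

Finally, suppose that $P\ge\alt k$. An $\alt k$-submodule of $\mathbb F_2^k$ either has order at most $2$ or contains all vectors of even weight. As $|W:H|>4$, the group $H$ meets $\sym2^k$ in at most two elements. Each conjugate of $x$ has at least $2^{k/2-1}$ conjugates under $\sym2^k$, and at most two of them lie in $H$. This proves the claim.

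Now choose $w,w'\in W$ independently. Applying the claim on both sides, the subgroup $H^w\cap H^{w'g}$ of $E$ is non-trivial with probability at most $n(8/k)^2=o(1)$. As $w'gw^{-1}$ is even with probability $1/2$, we obtain $\bb(G,H)\le2$.
\end{proof}

For the proof of Theorem~\ref{thm:main}, we may assume that $a\ge\sqrt{n/(1+\eps)}\ge0.9\sqrt n$, since increasing $a$ to this value leaves $\ell=2$ unchanged. Apply Proposition~\ref{prop:structure}, let $W$ be the group of the resulting configuration, and put $N=|\Omega\setminus Z|$. As $\ell\le2\log_2n$ and $N\ge n-18\sqrt n$, we have
\begin{equation}\label{eq:slack}
(N/a)^\ell\ge(1+\eps/2)N.
\end{equation}
It suffices to find $\ell$ conjugates of $W$ in $\sym{\Omega\setminus Z}$ with trivial intersection. If there is a cell, then $W$ contains a transposition, so the conjugating elements can be taken to be even. If there is no cell, then Lemma~\ref{lem:thin}\,\eqref{thin2} gives $W\cap W^g=1$ for almost all $g$, and hence for some even $g$.

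\begin{proof}[Proof of Theorem~$\ref{thm:main}$ when $\ell=2$]
By~\eqref{eq:slack}, Proposition~\ref{prop:two} applies with $\delta=\eps/3$, unless every point of $\Omega\setminus Z$ lies in a pair. In that case, if $Z=\emptyset$ we use Lemma~\ref{lem:pairs}. If $Z\ne\emptyset$, choose $g\in\alt\Omega$ so that the pairs and their images form a single path, with one extreme point in $Z$ and the other in $Z^g$. Then $H\cap H^g$ fixes $\Omega\setminus Z$ pointwise, and so it is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:two}$ and Theorem~$\ref{thm:trans}$]
The first assertion of Corollary~\ref{cor:two} is the case just proved. Together with Lemma~\ref{lem:pairs}, it gives Theorem~\ref{thm:trans}\,\eqref{trans1}. The maximal sets $\Delta$ with $|\Delta|\ge3$ and $\alt\Delta\le H$ are disjoint and are permuted by $H$. So their alternating groups are subnormal in $H$, and the second assertion of the corollary follows.

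In Theorem~\ref{thm:trans}\,\eqref{trans2}, these sets form a system of blocks, and $\alt a^b\le H\le\sym a\wre\sym b$. Hence $\bb(G,H)\le\lceil\log_b(a+3)\rceil+1$ by Theorem~\ref{thm:known}. Conversely, suppose that $j$ conjugates of $H$ intersect trivially. Let $Y$ be the Young subgroup of the common refinement of their block systems. Taking signs on the $jb$ blocks gives a homomorphism $Y\to\{\pm1\}^{jb}$, whose kernel lies in all $j$ conjugates. So the parts of the refinement have size at most $2$, and at most $jb$ of them have size $2$. Thus $n\le b^j+jb$, that is, $a\le b^{j-1}+j$. For $n$ large, these two bounds give the stated values.
\end{proof}

\section{Base sizes when $\ell\ge3$}\label{sec:three}

We keep the notation $W$ and $N$ from Section~\ref{sec:two}, and we speak of \emph{copies} of the configuration rather than conjugates of $W$. Put $D=n^{1/100}$ and call a cell \dfn{heavy} if its size exceeds $D$. Let $h$ be the number of points in heavy cells, let $\Lambda$ be the set of the other $l=N-h$ points, and put $\rho=l/N$. Proposition~\ref{prop:two} and Theorem~\ref{thm:known}\,\eqref{known2} give the following fact.
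\begin{quote}
$(\ast)$\quad A configuration on at least $n^{1/10}$ points with no heavy cell has three copies with trivial common stabilizer. Two copies suffice unless every point lies in a pair.
\end{quote}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$ when $\ell\ge3$]
There are four cases.

\case{Case 1: $h\le n^{0.95}$} By $(\ast)$ we may assume $h>0$. There are two copies whose common stabilizer fixes $\Lambda$ pointwise. This follows from $(\ast)$, unless $\Lambda$ consists of pairs; in that case we arrange the pairs of the two copies in a single path with both ends at heavy cells. It remains to find a set $X$ of $h$ points that contains the support of no non-identity element of $W$. A third copy can then be placed with $X$ on the complement of $\Lambda$.

If there are at least $h$ cells, let $X$ contain one point from each of $h$ cells. Otherwise $|\Theta|\ge N-h-hD\ge N/2$. By Lemma~\ref{lem:thin}\,\eqref{thin1}, some subset of $\Theta$ of size $\lfloor|\Theta|/2\rfloor$ has trivial stabilizer in $T$, and we take $X$ inside it.

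\case{Case 2: $\rho\ge1/\lfloor\ell/3\rfloor$} Cover the points by $\lfloor\ell/3\rfloor$ sets of size $l$. By $(\ast)$, each of these sets is fixed pointwise by the common stabilizer of three copies having $\Lambda$ in that position.

\smallskip
From now on, suppose that neither case holds, and put $p=a/h$. If $\ell\le5$, then $p\le n^{0.05-1/\ell}$. If $\ell\ge6$, then $\rho<1/2$ and $\rho\ell<4$, so $(1-\rho)^\ell\ge e^{-8}$ and $p^{\ell-1}\le e^8N^{-5/6}$ by~\eqref{eq:slack}. Either way,
\begin{equation}\label{eq:colours}
p^{\ell-1}\le n^{-0.55}.
\end{equation}

\case{Case 3: $p\le\eps/1000$} We choose a subset $\Lambda_0\subseteq\Lambda$, of size $x$ say. If $(\ell-1)l\le h$, let $\Lambda_0=\Lambda$. Otherwise, form $\Lambda_0$ by taking first points of $\Theta$ and then whole cells, stopping when
$$\frac h{\ell-1}-2n^{1/10}\le x\le\frac h{\ell-1}-n^{1/10}.$$
Partition the $N$ points into sets $X_0,X_1,\ldots,X_\ell,Y$ with
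$$|X_0|=h-(\ell-1)x,\qquad|X_1|=\cdots=|X_\ell|=x,\qquad|Y|=l-x.$$
Then $Y=\emptyset$ or $|Y|\ge n^{1/10}$. In the first case $|X_0|=N(1-\ell\rho)\le N(1-\rho)^\ell$, and in the second $|X_0|\le2\ell n^{1/10}$. So~\eqref{eq:slack} and~\eqref{eq:colours} give
\begin{equation}\label{eq:X0}
|X_0|p^\ell\le1-\eps/3.
\end{equation}
The $i$th copy will have $\Lambda_0$ on $X_i$, the rest of $\Lambda$ on $Y$, and its heavy cells on the other sets. The common stabilizer $\Gamma$ of the copies then preserves $Y$ and each $X_k$.

We first place the heavy cells. In the $i$th copy, divide them proportionally among the sets $X_k$ with $k\ne i$, so that each has at most $\lceil p|X_k|\rceil$ points in $X_k$. Apply Lemma~\ref{lem:chain} on each $X_k$, with $j=\ell$ for $k=0$ and $j=\ell-1$ otherwise. We use part~\eqref{chain2} when $|X_k|\ge h/\ell$, and part~\eqref{chain1} otherwise. Part~\eqref{chain2} applies because there are at least $1/p\ge3$ heavy cells, each having at least $D/\ell-1$ points in $X_k$. It is used either on $X_0$ or on all of $X_1,\ldots,X_\ell$, since $h=|X_0|+(\ell-1)x$. Therefore $\Gamma$ fixes every heavy cell of every copy. By~\eqref{eq:X0} and Lemma~\ref{lem:chain}, it fixes $X_0$ pointwise.

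For $i\ge1$, colour $X_i$ by the parts of the common refinement just constructed. Each colour class is fixed by $\Gamma$. Let $s$ be the size of the largest one. If $x<n^{1/10}$, then $s\le1$ by Lemma~\ref{lem:chain}\,\eqref{chain1}. Otherwise $s\le2xn^{-0.55}+64$ by~\eqref{eq:colours}, and so $2D^2s^2<x$. Group the points of $\Theta\cap\Lambda_0$ temporarily in twos, with at most one left over, and place $\Lambda_0$ on $X_i$ by Lemma~\ref{lem:girth}. Then $\Gamma$ fixes pointwise every cell of the $i$th copy inside $X_i$.

If $Y\ne\emptyset$, regard $\Lambda\setminus\Lambda_0$ as a configuration with trivial thin group. Place its first three copies on $Y$ by $(\ast)$, and the others arbitrarily.

We are still free to permute $\Theta$ within each copy. In the $i$th copy, colour its positions in $X_i$ as above, and give one further colour to its positions in $Y$. Each colour of $X_i$ occurs at most $(|\Theta|+1)/2$ times. If the further colour occurs, then $\Lambda_0\subseteq\Theta$ and $x\ge n^{14/15}$. So, unless $T=1$, Lemma~\ref{lem:thin}\,\eqref{thin1} applies, and we can arrange that $\Gamma$ fixes every copy of $\Theta$ pointwise. Now $\Gamma$ is trivial on each $X_i$, and by $(\ast)$ also on $Y$.

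\case{Case 4: $p>\eps/1000$} Here $\ell\ge6$ and $a/N>\eps/2000$. Thus $\ell\to\infty$, so $\rho=o(1)$ and $l<a$. Let $j\in\{\lfloor\ell/2\rfloor,\lceil\ell/2\rceil\}$ and put $s_j=N(a/N)^j$. By the definition of $\ell$, we have $s_j\ge c\sqrt n$ for some $c>0$ depending only on $\eps$.

It suffices to find $j$ copies whose common stabilizer has all its orbits of size at most $(1+o(1))s_j$. Indeed, by~\eqref{eq:slack} the product of the two bounds is at most $N$. Placing the two orbit partitions proportionally then gives $\ell$ copies with trivial common stabilizer.

Let $\Pi$ consist of the heavy cells, together with $\Lambda$ when $l>D$. Then $W$ preserves $\Pi$, the parts of $\Pi$ have sizes between $D$ and $a$, and at most $D$ points are not covered. If $\Pi$ has at least three parts, apply Lemma~\ref{lem:chain}\,\eqref{chain2} to the covered points. If it has two parts of different sizes, both are $W$-invariant, and we apply Lemma~\ref{lem:chain}\,\eqref{chain1} instead.

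Finally, suppose that $\Pi$ has two parts of equal size. If they cover all the points, then $2^\ell\ge(N/a)^\ell\ge N+6$, and Theorem~\ref{thm:known}\,\eqref{known2} directly gives $\bz(N/2,2)\le\ell$. Otherwise $0<l\le D$. Choose disjoint positions for $\Lambda$ in the $j$ copies, and let each copy contain the other $j-1$ positions in its first part. The common stabilizer then fixes both parts of every copy. These positions occupy at most $jD=o(s_j)$ points, and we apply Lemma~\ref{lem:chain}\,\eqref{chain1} to the rest.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMB} M.~Anagnostopoulou-Merkouri, T.~C.~Burness, On the regularity number of a finite group and other base-related invariants, arXiv:2405.15300.
\bibitem{Babai} L.~Babai, Graph isomorphism in quasipolynomial time, arXiv:1512.03547.
\bibitem{BLS} L.~Babai, E.~M.~Luks, \'A.~Seress, Permutation groups in NC, \textit{Proc. 19th ACM Symposium on Theory of Computing} (1987), 409--420.
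\bibitem{Bai} A.~A.~Baikalov, Intersection of conjugate solvable subgroups in symmetric groups, \textit{Algebra and Logic} \textbf{56} (2017), 87--97.
\bibitem{BGL} T.~C.~Burness, M.~Garonzi, A.~Lucchini, Finite groups, minimal bases and the intersection number, arXiv:2009.10137.
\bibitem{BGS} T.~C.~Burness, R.~M.~Guralnick, J.~Saxl, On base sizes for symmetric groups, \textit{Bull. Lond. Math. Soc.} \textbf{43} (2011), 386--391.
\bibitem{CK} P.~J.~Cameron, W.~M.~Kantor, Random permutations: some group-theoretic aspects, \textit{Combin. Probab. Comput.} \textbf{2} (1993), 257--262.
\bibitem{dVRD} C.~del Valle, C.~M.~Roney-Dougal, The base size of the symmetric group acting on subsets, arXiv:2308.04360.
\bibitem{DGG} P.~Diaconis, E.~Giannelli, R.~M.~Guralnick, S.~Law, G.~Navarro, B.~Sambale, H.~Spink, On the number and sizes of double cosets of Sylow subgroups of the symmetric group, arXiv:2504.01149.
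\bibitem{DM} J.~D.~Dixon, B.~Mortimer, \textit{Permutation groups}, Springer, 1996.
\bibitem{Eb} S.~Eberhard, Intersections of Sylow $2$-subgroups in symmetric groups, arXiv:2506.11609.
\bibitem{ES} P.~Erd\H{o}s, H.~Sachs, Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl, \textit{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} \textbf{12} (1963), 251--257.
\bibitem{James} J.~P.~James, Partition actions of symmetric groups and regular bipartite graphs, \textit{Bull. London Math. Soc.} \textbf{38} (2006), 224--232.
\bibitem{Kur} R.~K.~Kurmazov, On the intersection of conjugate nilpotent subgroups in permutation groups, \textit{Siberian Math. J.} \textbf{54} (2013), 73--77.
\bibitem{LS} M.~W.~Liebeck, J.~Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \textit{Proc. London Math. Soc.} \textbf{63} (1991), 266--314.
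\bibitem{LSh} M.~W.~Liebeck, A.~Shalev, Simple groups, permutation groups, and probability, \textit{J. Amer. Math. Soc.} \textbf{12} (1999), 497--520.
\bibitem{Mar} A.~Mar\'oti, On the orders of primitive groups, \textit{J. Algebra} \textbf{258} (2002), 631--640.
\bibitem{MecS} G.~Mecenero, P.~Spiga, A formula for the base size of the symmetric group in its action on subsets, arXiv:2308.02337.
\bibitem{MS} J.~Morris, P.~Spiga, On the base size of the symmetric and the alternating group acting on partitions, arXiv:2102.10428.
\bibitem{Sch} A.~Schrijver, \textit{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.
\end{thebibliography}

\end{document}
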